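\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\st}{{*}}
\newcommand{\tot}[1]{\langle #1\rangle}
\renewcommand{\hat}{\widehat}
\renewcommand{\theenumi}{\roman{enumi}}

\title[Insertion processes without consistency]{Finitely dependent insertion processes without consistency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The insertion construction of Holroyd and Liggett attaches to each finite graph a sequence of laws on walks of growing length. Levy proved that if these laws are eventually consistent and define a finitely dependent process, then the graph is $K_{r,r,r}$ or $K_{r,r,r,r}$, up to isolated vertices. We remove the consistency hypothesis: for an arbitrary finite simple graph, every finitely dependent subsequential local limit is the insertion process of a subgraph of one of these two types. We also find all weighted digraphs whose insertion laws are eventually consistent and finitely dependent, allowing loops, vanishing weights and a Mallows bias on the arrival order. These results address the four open questions of Levy and a question of Holroyd, Hutchcroft and Levy.
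\end{abstract}

\maketitle

\section{Introduction}

A stationary process $(X_i)_{i\in\Z}$ is {\bf $k$-dependent} if $(X_i)_{i<0}$ is independent of $(X_i)_{i\ge k}$, and {\bf finitely dependent} if this holds for some $k\ge0$. It is a {\bf $q$-coloring} if it takes values in $\{1,\dots,q\}$ and consecutive values always differ. Holroyd and Liggett \cite{HL} discovered a $1$-dependent $4$-coloring and a $2$-dependent $3$-coloring by inserting colors in a random order. Their colorings remain a basic ingredient in constructions of finitely dependent processes under local constraints; see \cite{CT} for recent work. It is therefore natural to ask what else the insertion method can produce.

Levy \cite{Levy} studied this question in the following form. Let $G$ be a finite simple graph with vertex set $V$ and at least one edge. For a word $x\in V^n$, let $B(x)$ count the orders in which its letters can arrive so that, at every stage, the letters present form a walk in $G$. Let $P_n$ be the probability mass function on $V^n$ proportional to $B$. The graph has {\bf property (C)} if
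\[
P_n(x)=\sum_{v\in V}P_{n+1}(xv)=\sum_{v\in V}P_{n+1}(vx),\qquad x\in V^n,
\]
for all $n$, and {\bf property (EC)} if this holds for all large $n$. In either case the $P_n$ determine a stationary process, the {\bf insertion process} of $G$. The colorings of \cite{HL} come from $K_3$ and $K_4$. The main theorem of \cite{Levy} says that, apart from isolated vertices, the only graphs with property (EC) and a finitely dependent insertion process are the complete multipartite graphs $K_{r,r,r}$ and $K_{r,r,r,r}$.

Property (EC) is very restrictive, and it supplies nearly all of the graph structure in that proof. Yet every graph gives rise to processes on $\Z$. For a word $x$, let $\bar P_N(x)$ be the expected number of occurrences of $x$ in a sample from $P_N$, divided by $N$. A {\bf local limit} of $G$ is a process whose cylinder probabilities are the limits of $\bar P_N$ along some subsequence. Equivalently, it is a subsequential weak limit of the $P_N$ viewed from a uniformly random origin. Local limits exist by compactness and are stationary. If the marginals of $P_N$ on a window converge as the window recedes from both ends, their limit is the only local limit. This is the case under (EC).

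Say that two edges are equivalent if they are equal or are joined by a chain of triangles, each sharing an edge with the next. The equivalence classes, regarded as subgraphs, are the {\bf triangle components} of $G$. Our main result makes no assumption of consistency or convergence.

\begin{thm}\label{thm:main}
Let $G$ be a finite simple graph with at least one edge, and let $X$ be a local limit of $G$. Then $X$ is $k$-dependent if and only if it is the insertion process of a triangle component $H$ of $G$, where either $H=K_{r,r,r}$ and $k\ge2$, or $H=K_{r,r,r,r}$ and $k\ge1$.
\end{thm}

Levy \cite[Question 1]{Levy} asked whether his theorem survives when (EC) is replaced by weak convergence. Theorem~\ref{thm:main} answers this, with weak limits understood as above: no new finitely dependent process arises. If $X$ is finitely dependent and uses every edge with positive probability, then $G$ equals $H$ up to isolated vertices. Every edge is used under (EC), so we recover Levy's theorem. The list of \emph{graphs} does grow, but only because the limit may ignore some edges. For example, the disjoint union of $K_4$ and $K_2$ has the $4$-coloring as its local limit, since its two components have total weights $2^n(n+1)!$ and $2^n$.

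The closest earlier result on inconsistent insertion laws is due to Holroyd \cite[\S4]{H}. He showed that on a complete graph, reweighting the insertions at the endpoints does not affect the limit in the bulk.

We next turn to {\bf weighted digraphs}, that is, functions $w\colon V^2\to[0,\infty)$ with $V$ finite. Here each arrival contributes the weights of the edges that it creates. Following Holroyd, Hutchcroft and Levy \cite{HHL}, we also allow a factor $t>0$ for each inversion of the arrival order; the model of \cite{Levy} has $t=1$. Precise definitions are in Section~\ref{sec:insertion}. Write $a\to b$ if $w(a,b)>0$. A {\bf directed triangle} is a triple of vertices, not necessarily distinct, with $a\to b\to c$ and $a\to c$.

\begin{thm}\label{thm:consistent}
Let $t>0$, and let $G$ be a strongly connected weighted digraph containing a directed triangle. The following are equivalent.
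\begin{enumerate}
\item $G$ has property (EC).
\item $G$ has property (C).
\item Either $w$ is constant on $V^2$, or $G$ is an unweighted complete multipartite graph $K_{r,\dots,r}$ with at least three parts.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:weighted}
Let $t>0$, and let $G$ be a weighted digraph with property (EC). Let $G_0$ be the subdigraph induced by the vertices that lie on arbitrarily long walks. The insertion process is $k$-dependent if and only if either the weight function of $G_0$ is constant (so the process is i.i.d.), or $G_0$ is an unweighted $K_{r,\dots,r}$ with $q\ge3$ parts and
\begin{equation}\label{eq:tuning}
(q-2)(t+t^2+\dots+t^j)=1+t^{j+1}\qquad\text{for some }1\le j\le k.
\end{equation}
\end{thm}

Note that $G_0=G$ if $G$ is strongly connected or has property (C). At $t=1$, equation \eqref{eq:tuning} reads $(q-2)j=2$, so that $(q,j)$ is $(3,2)$ or $(4,1)$. In this case Theorem~\ref{thm:weighted} was known for loopless undirected graphs with a single nonzero weight and, under (C), for loopless complete digraphs \cite[Theorems 2 and 3]{Levy}. The general statement answers Questions 2, 3 and 4 of \cite{Levy} affirmatively, with the i.i.d.\ process as the only addition when loops are permitted. The case $t\ne1$ is the $t$-analogue asked for in the introduction of \cite{HHL}.

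\subsection*{Open questions}
Our proof of Theorem~\ref{thm:main} uses the averaging over the origin, and it does not cover weights.

\begin{question}
Does Theorem~\ref{thm:main} hold for every stationary subsequential limit of the $P_N$ viewed from the midpoint?
\end{question}

\begin{question}
Which finitely dependent processes are local limits of weighted digraphs without property (EC), for $t=1$ or for general $t$?
\end{question}

\subsection*{Overview}
Section~\ref{sec:insertion} sets up notation and treats the graphs $K_{r,\dots,r}$. Theorem~\ref{thm:main} is proved in Section~\ref{sec:local}. Theorems~\ref{thm:consistent} and~\ref{thm:weighted} are proved in Section~\ref{sec:digraphs}, which does not depend on Section~\ref{sec:local}.

\section{Building numbers}\label{sec:insertion}

Fix a weighted digraph and $t>0$. A word $x=x_1\cdots x_n$, of length $|x|=n$, is a {\bf walk} if $w(x):=\prod_{i<n}w(x_i,x_{i+1})$ is positive. We always assume that there are arbitrarily long walks.

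Let the positions of $x$ arrive in an order $\sigma$. When a letter $v$ arrives between its nearest present neighbors $a$ and $b$, it contributes a factor $w(a,v)w(v,b)$; factors involving an absent neighbor are omitted. Each pair $i<j$ for which $j$ arrives before $i$ contributes a factor $t$. The {\bf building number} $B(x)$ is the sum over $\sigma$ of the product of all these factors. It is positive exactly when $x$ is a walk. Put $Z_n=\sum_{x\in V^n}B(x)$ and $P_n=B/Z_n$.

Let $\hat x_i$ be $x$ with its $i$th letter deleted, and let $\omega_i(x)=w(x_{i-1},x_i)w(x_i,x_{i+1})$, with the same convention at the ends. As in \cite{HL,Levy,HHL}, considering the last arrival gives
\begin{equation}\label{eq:rec}
B(x)=\sum_{i=1}^n t^{n-i}\omega_i(x)B(\hat x_i).
\end{equation}

We use formal linear combinations of nonempty words, multiplied by concatenation, in which \emph{every word that is not a walk is set to zero}. A subset of $V$ stands for the sum of its elements, and $\st$ denotes the sum of all vertices. Functions on walks are extended linearly. Thus, if $\mu(x)$ denotes the cylinder probabilities of a stationary process supported on walks, then $\mu(\st x)=\mu(x\st)=\mu(x)$. The process is $k$-dependent when $\mu(x\st^jy)=\mu(x)\mu(y)$ for all $x,y$ and all $j\ge k$.

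The next lemma collects known facts from \cite{HL}, \cite[\S3]{HHL} and \cite[\S3.2]{Levy}.

\begin{lemma}\label{lem:multipartite}
The graph $K_{r,\dots,r}$ with $q\ge3$ parts has property (C) for every $t>0$. Its insertion process is $k$-dependent if and only if \eqref{eq:tuning} holds.
\end{lemma}

\begin{proof}
The building number depends only on the parts to which the letters belong. Given the parts, the letters are therefore independent and uniform, so we may take $r=1$. Consistency and the sufficiency of \eqref{eq:tuning} are proved in \cite{HL} for $t=1$. For $t<1$ they are proved in \cite{HHL}, where \eqref{eq:tuning} is written $qt(1-t^j)=(1+t)(1-t^{j+1})$. Reflection exchanges $t$ with $1/t$ and preserves \eqref{eq:tuning}.

For necessity, let $\Delta_j=B(1\st^j2)-B(1\st^j1)$. Then $\Delta_0=1+t$, and \eqref{eq:rec} and the symmetry of the colors give
\[
\Delta_j=\bigl[(q-2)(t+\dots+t^j)-t^{j+1}-1\bigr]\Delta_{j-1}.
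\]
The three terms come from deleting an interior letter, the first letter and the last letter. A $k$-dependent process has $\Delta_k=0$.
\end{proof}

\section{Local limits of unweighted graphs}\label{sec:local}

In this section $G$ is a simple graph and $t=1$. Until the proof of Theorem~\ref{thm:main}, we assume that $G$ contains a triangle. The argument has four stages.
\begin{enumerate}
\item Subsection~\ref{sub:times} gives estimates on the arrival order.
\item Subsection~\ref{sub:balance} shows that a finitely dependent local limit obeys an exact linear equation, which takes the place of consistency.
\item Subsection~\ref{sub:structure} deduces that the limit lives on a complete multipartite graph.
\item Subsection~\ref{sub:equal} shows that the parts have equal sizes and identifies the limit.
\end{enumerate}

\subsection{Arrival times}\label{sub:times}
Give each position $i$ of a word $x\in V^N$ an arrival time $U_i\in[0,1]$. The pair $(x,U)$, or its arrival order, is {\bf valid} if the letters present at each time form a walk. The valid pairs have total volume $z_N:=Z_N/N!$. Let $\P_N$ be the uniform law on them, so that $x$ has law $P_N$.

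A {\bf block} is an interval of positions flanked by two positions that arrive before all of it. A pair containing a block is valid if and only if both the pair with the block deleted, and the block together with its two flanks, are valid. For an edge $ab$, let $m_\ell(a,b)$ be the volume of the valid blocks of length $\ell$ between letters $a$ and $b$ that arrive at time $0$. Put $m_\ell=\max_{ab}m_\ell(a,b)$.

Following \cite{H}, a {\bf founder} of an interval $I$ is a position that arrives before all positions of $I$ to its left, or before all positions of $I$ to its right. The positions between consecutive founders form a block. From left to right, the times of the founders decrease and then increase.

Let $\tau(a,b)$ be the number of common neighbors of $a$ and $b$. The number of ways to insert a letter into a walk $x\in V^N$ is
\[
\Lambda(x)=\deg x_1+\deg x_N+\sum_{i<N}\tau(x_i,x_{i+1}).
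\]
By \eqref{eq:rec}, the law $P_{N+1}$ is obtained by biasing $P_N$ by $\Lambda$ and then making a uniformly chosen insertion. In particular $\Lambda_N:=\E_N\Lambda$ equals $Z_{N+1}/Z_N$.

\begin{lemma}\label{lem:growth}
The ratio $z_{N+1}/z_N$ converges to some $\lambda\ge1$. Moreover $m_\ell\le C(\ell+1)^6\lambda^\ell$ for a constant $C$.
\end{lemma}

\begin{proof}
For any arrival order on two or more positions, exactly six words on the vertices of a given triangle are valid, and they differ by permuting these vertices. Hence $\lambda:=\liminf z_N^{1/N}$ lies in $[1,|V|]$.

Fix $\ell\ge1$ and an edge $ab$ attaining $m_\ell$. This edge lies in a triangle. Put
\[
\eta=\frac1{\ell+1},\qquad s=\Bigl\lfloor\frac{N-1}{\ell+6}\Bigr\rfloor,\qquad R=N-s\ell\ge6s+1.
\]
Give $R$ positions arbitrary times in $[0,\eta]$. One of the six valid words on the triangle contains $ab$ at least $s$ times. Fill the first $s$ such gaps with valid blocks of length $\ell$ having times in $(\eta,1]$. Since $(1-\eta)^\ell\ge1/e$, this shows that $z_N\ge\eta^R(m_\ell/e)^s$. Letting $N\to\infty$ gives $\lambda^{\ell+6}\ge\eta^6m_\ell/e$, which is the bound on $m_\ell$.

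Decomposing a valid pair at the founders of the whole word, we find for $0<\alpha<1/\lambda$ that
\[
\sum_{N\ge1}z_N\alpha^N\le\sum_{s\ge1}\frac{(2|V|\alpha)^s}{s!}\Bigl(\sum_{\ell\ge0}m_\ell\alpha^\ell\Bigr)^{s-1}<\infty.
\]
Therefore $z_N^{1/N}\to\lambda$.

We pass to ratios in the manner of Kesten \cite{Kesten}. An insertion lowers $\Lambda$ by at most $|V|$, so
\[
\Lambda_{N+1}\ge\E_N[\Lambda(\Lambda-|V|)]/\Lambda_N\ge\Lambda_N-|V|.
\]
Write $r_N=z_{N+1}/z_N=\Lambda_N/(N+1)$ and fix $\epsilon\in(0,1)$. Then $r_j\ge(r_N-\epsilon|V|)/(1+\epsilon)$ for $N\le j<(1+\epsilon)N$, and $r_j\le(r_N+\epsilon|V|)/(1-\epsilon)$ for $(1-\epsilon)N\le j<N$. The geometric mean of $r_j$ over either range tends to $\lambda$. Letting $\epsilon\to0$ gives $r_N\to\lambda$.
\end{proof}

\begin{lemma}\label{lem:founders}
Let $i$ be a uniformly random position, independent of the valid pair. Then, as $j\to\infty$,
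\[
\limsup_{N\to\infty}\P_N(U_i<U_{i+1},\dots,U_{i+j})=O\Bigl(\frac{\log j}{j}\Bigr).
\]
Consequently, the expected number of founders of a uniformly located interval of length $n$ has upper limit $O(\log^2n)$. The probability that $i$ is a founder of the whole word tends to $0$.
\end{lemma}

\begin{proof}
The unordered set of times is that of $N$ independent uniform variables, so $\P_N(U_i\le\eta)=\eta$. If $\eta<U_i<U_{i+1},\dots,U_{i+j}$, then $i$ lies in a maximal run of $\ell>j$ positions with times exceeding $\eta$. Deleting the run leaves a valid pair. The choices for the run have volume at most $(1-\eta)^\ell m_\ell$ if it is a block, and at most $(1-\eta)^\ell z_\ell$ if it reaches an end. The probability in question is thus at most
\[
\eta+\sum_{j<\ell\le N}\ell(1-\eta)^\ell\Bigl(m_\ell+\frac{2z_\ell}N\Bigr)\frac{z_{N-\ell}}{z_N}.
\]
By Lemma~\ref{lem:growth}, the ratio $z_{N-\ell}/z_N$ tends to $\lambda^{-\ell}$, and it is at most $C_\epsilon(\lambda-\epsilon)^{-\ell}$ for every small $\epsilon>0$. By dominated convergence, the upper limit is at most $\eta+C\sum_{\ell>j}\ell^7(1-\eta)^\ell$. Now take $\eta=20(\log j)/j$. The remaining assertions follow from this bound and its mirror image.
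\end{proof}

\subsection{The balance equation}\label{sub:balance}
From now on, $X$ is a $k$-dependent local limit with law $\mu$. Since $G$ has no loops, $k\ge1$. Like each $P_N$, the law $\mu$ is invariant under reflection. Define linear maps by setting, for a walk $x$ of length $n$,
\[
\partial x=\sum_{i=2}^{n-1}\hat x_i,\qquad \D x=\partial x-\lambda(n-2)x.
\]
Since non-walks are zero, $\partial^mx$ is a sum over the sequences of $m$ interior deletions for which every intermediate word is a walk.

\begin{prop}\label{prop:balance}
Let $K=k+2$. Then $\mu\bigl(\D(\st^Kx\st^K)\bigr)=0$ for every word $x$. Moreover $\E\,\tau(X_0,X_1)=\lambda$.
\end{prop}

\begin{proof}
Let $N\to\infty$ along the subsequence defining $\mu$. Then $\E\,\tau(X_0,X_1)=\lim\Lambda_N/N=\lambda$. The law $\mu$ is ergodic, hence extreme among stationary laws. The empirical frequency of each word under $P_N$ therefore converges in probability to its $\mu$-probability. The bias $\Lambda/\Lambda_N$ is bounded, so $\bar P_{N+1}\to\mu$ as well.

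We first prove the approximate identity
\begin{equation}\label{eq:approx}
\sum_{x\in V^n}|\mu(\D x)|=O(\log^2n).
\end{equation}
Fix a walk $y$ of length $N+1$ and an interval $I$ of $n$ positions. For a valid order $\sigma$, let $J=J(\sigma)$ be the set of non-founders of $I$. Record the successive arrivals in a binary string, writing $1$ for members of $J$. Choose a $1$ and move it to the end. Let $\sigma'$ be the order that has the new string and agrees with $\sigma$ on $J$ and on its complement.

Members of $J$ have only been delayed relative to the other positions. Hence $J(\sigma')=J$, the maximal intervals of $J$ are still blocks, and $\sigma'$ is valid. Its last arrival is in the interior of $I$. From $\sigma'$ and the former place of the moved $1$, we can recover both $\sigma$ and our choice. Therefore
\[
\sum_{\sigma\text{ valid}}|J(\sigma)|\le(N+1)\sum_{j\text{ interior to }I}B(\hat y_j).
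\]
Sum over all $y$ that agree with a given walk $x$ on $I$, divide by $(N+1)Z_N$, and average over the location of $I$. Passing to a further subsequence, Lemmas~\ref{lem:growth} and~\ref{lem:founders} give
\[
\mu(\partial x)\ge\lambda\bigl(n\mu(x)-f(x)\bigr),\qquad\text{where } f\ge0\text{ and }\sum_{x\in V^n}f(x)=O(\log^2n).
\]
Here $f(x)$ is the limiting expectation of the number of founders of $I$, restricted to the event that $I$ carries $x$. Thus $\mu(\D x)\ge-\lambda f(x)$. On the other hand,
\begin{equation}\label{eq:meanzero}
\sum_{x\in V^n}\mu(\D x)=(n-2)\bigl(\E\,\tau(X_0,X_1)-\lambda\bigr)=0,
\end{equation}
and \eqref{eq:approx} follows.

Now fix a word $x$, placed at positions $1,\dots,\ell$. For $j\ge1$, increasing $j$ by one changes $\mu(\D(\st^ix\st^j))$ by
\[
\E\bigl[\mathbf 1[X_1\cdots X_\ell=x]\,\bigl(\tau(X_{\ell+j-1},X_{\ell+j})-\lambda\bigr)\bigr].
\]
This vanishes for $j\ge K$ by $k$-dependence, and the same holds on the left. So $\mu(\D(\st^ix\st^j))$ takes a single value $\delta$ for $i,j\ge K$. For $y\in V^n$, let $Q(y)$ be the number of occurrences of $x$ in $y$, minus $n\mu(x)$. Using \eqref{eq:meanzero},
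\[
\sum_{y\in V^n}Q(y)\mu(\D y)=\sum_{i+j=n-\ell}\mu\bigl(\D(\st^ix\st^j)\bigr)=n\delta+O(1).
\]
By \eqref{eq:approx}, the words with $|Q(y)|\le n^{3/4}$ contribute $o(n)$. The other words have total $\mu$-probability $O(e^{-c\sqrt n})$, by Hoeffding's inequality applied to each residue class modulo $k+\ell$. A deletion changes the number of occurrences by $O(1)$, and a word admits at most $n|V|$ insertions. So the sum of $\mu(\partial y)$ over these words is $O(ne^{-c\sqrt n})$. Hence $\delta=0$.
\end{proof}

Call a linear combination $F$ of words {\bf null} if $\mu(gFh)=0$ for all words $g$ and $h$. Call it {\bf homogeneous} if all its words have the same length. Finite dependence provides null combinations, and the balance equation generates more.

\begin{lemma}\label{lem:null}
Let $F$ be null. If $|g|,|h|\ge2$, then $\D(gFh)$ is null. If $F$ is also homogeneous and $|g|,|h|\ge2m$, then $\partial^m(gFh)$ is null.
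\end{lemma}

\begin{proof}
Let $|g|,|h|\ge2$. For any words $g'$ and $h'$, the difference
\begin{equation}\label{eq:commute}
\D(g'gFhh')-g'\D(gFh)h'
\end{equation}
consists of a multiple of $g'gFhh'$ and of terms that delete a letter lying neither in $F$ nor next to it. It is thus a combination of terms $\tilde gF\tilde h$, and $\mu$ vanishes on it. Taking $g'=\st^Kg''$ and $h'=h''\st^K$, Proposition~\ref{prop:balance} gives $\mu(g''\D(gFh)h'')=0$. This is the first claim.

On homogeneous combinations, $\partial$ and $\D$ differ by a scalar. So \eqref{eq:commute} with $|g|=|h|=2$ expresses $\partial(g'gFhh')$ as a sum of terms $\tilde g\tilde F\tilde h$, where $\tilde F$ is homogeneous and null, $|\tilde g|\ge|g'|$ and $|\tilde h|\ge|h'|$. The second claim follows by induction on $m$.
\end{proof}

\subsection{Reduction to complete multipartite graphs}\label{sub:structure}
The {\bf link} of a vertex is the subgraph induced by its neighbors. A walk $x$ is {\bf smooth} if, for each interior $i$, the letters $x_{i-1}$ and $x_{i+1}$ lie in the same connected component of the link of $x_i$. It is {\bf rigid} if, for each interior $i$, these two letters are non-adjacent. No interior letter of a rigid walk can be deleted. The alternating words $abab\cdots$, which serve as test words in \cite{Levy}, are both smooth and rigid.

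\begin{lemma}\label{lem:support}
There is a triangle component $H$, containing a triangle, such that $X$ is almost surely a walk in $H$. Every smooth walk whose first edge lies in $H$ has positive probability.
\end{lemma}

\begin{proof}
A nonempty block is built by repeatedly inserting common neighbors. All its edges therefore lie in the triangle component of the edge joining its flanks, and this component contains a triangle. By Lemma~\ref{lem:founders}, three consecutive positions at a uniform location lie in a common block with probability tending to $1$. Hence all edges of $X$ lie in a single such component $H$. By finite dependence, $H$ is deterministic.

By Proposition~\ref{prop:balance}, a walk $x$ has positive probability as soon as $\mu(\hat x_i)>0$ for some interior $i$. Suppose that $\mu(yab)>0$, where $y$ may be empty, and let $c$ be any common neighbor of $a$ and $b$. The insertions
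\[
yab\ \mapsto\ yacb\ \mapsto\ yabcb\ \mapsto\ yabacb
\]
show that $\mu(yac)>0$ and $\mu(yaba)>0$. Taking $y$ empty, we see that both orientations of each edge of $H$ have positive probability. In general, we may extend a word by backtracking, and then move its last letter along a path in the link of the preceding letter. This produces all smooth walks, by induction on length.
\end{proof}

Fix an edge $ab$ of $H$. Let $\mathcal C$ be the set of letters appearing in smooth rigid walks that begin with $ab$. Prepending $b$ shows that $\mathcal C$ is symmetric in $a$ and $b$. If $x_1\cdots x_n$ is such a walk, then so is $x_1\cdots x_nx_{n-1}\cdots x_1x_2$, which has even length and ends with $ab$. By concatenating walks of this form, we obtain a smooth rigid walk $u$ of even length $L$ that begins and ends with $ab$ and whose set of letters is $\mathcal C$. Every concatenation of copies of $u$ and $ab$ is smooth and rigid.

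Let $S$ be the set of common neighbors of $a$ and $b$. Let $S_0\subseteq S$ consist of the vertices adjacent to all of $\mathcal C$, and put $S_1=S\setminus S_0$.

\begin{lemma}\label{lem:S0}
The set $S_0$ is nonempty.
\end{lemma}

\begin{proof}
Suppose not. Put $\rho=k+(2k+1)L$ and $m=2\rho+1$, and let $y$ be a power of $u$ with $|y|>2m$. Then $\mu(y)>0$ by Lemma~\ref{lem:support}. The combination $\st^ky\st^k-\mu(y)\st^{|y|+2k}$ is null, so Lemma~\ref{lem:null} gives
\begin{equation}\label{eq:three}
\mu\bigl(\partial^m(y\st^ky\st^ky)\bigr)=\mu(y)\,\mu\bigl(\partial^m(y\st^{|y|+2k}y)\bigr).
\end{equation}
The right side is positive. Indeed, some word $yzy$ with $|z|=|y|+2k-m$ has positive probability, and we can insert $m$ letters between its two copies of $y$ because each edge of $H$ lies in a triangle.

On the left, rigidity allows a copy of $y$ to lose letters only at an end facing one of the two gaps. We bound the number of deletions at one gap. At most $k$ of them remove letters of the gap itself.

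While the gap is nonempty and unchanged, the letters removed from the copy of $y$ on its left are all adjacent to its first letter. There are fewer than $L$ of them, since any $L$ consecutive letters of $y$ include all of $\mathcal C$ and $S_0$ is empty. The same holds on the right.

Once the gap is empty, two letters $u_i$ and $u_j$ meet, with indices taken modulo $L$. Each further deletion increases $j-i$ by one. As $G$ has no loops, we never have $j\equiv i$, so there are fewer than $L$ further deletions.

Each gap thus allows at most $\rho$ deletions. Since $m>2\rho$, the left side of \eqref{eq:three} is zero, a contradiction.
\end{proof}

\begin{lemma}\label{lem:S1}
The set $S_1$ is empty.
\end{lemma}

\begin{proof}
We first show that $S_1\subseteq\mathcal C$, by an argument familiar from Gallai's work on transitive orientations \cite{Gallai}. Let $v\in S_1$, and let $u_j$ be the first letter of $u$ not adjacent to $v$. Then $j\ge3$, and $v$ is adjacent to $u_{j-2}$ and $u_{j-1}$. So $u_1\cdots u_ju_{j-1}v$ is smooth and rigid, and $v\in\mathcal C$. In particular, every vertex of $S_0$ is adjacent to every vertex of $S_1$.

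Suppose that $S_1\ne\emptyset$. We claim that there is a constant $C$ such that
\begin{equation}\label{eq:claim}
\mu(gS)\le C\mu(ga)
\end{equation}
for all sufficiently long alternating words $g=\cdots abab$.

Define $f_0=u$ and $f_1=(ab)^{L/2}-u$. Fix $\epsilon\in\{0,1\}$, and let $\epsilon_1,\dots,\epsilon_{k+1}$ be the alternating binary sequence ending with $\epsilon$. Put
\[
f=(f_{\epsilon_{k+1}})^{k+1}\cdots(f_{\epsilon_1})^{k+1},\qquad F=\st^k\bigl(\mu(a)\st-a\bigr)\st^k,\qquad m=(k+1)^2L+k.
\]
We call $(f_{\epsilon_j})^{k+1}$ the $j$th \emph{zone}, and its $k+1$ factors \emph{pieces}. Since $F$ is null, Lemma~\ref{lem:null} shows for $|g|\ge2m$ that
\begin{equation}\label{eq:zones}
\mu\bigl(\partial^m(gfF\st^{2m})\bigr)=0.
\end{equation}

A term of \eqref{eq:zones} is specified by a signed word $x$ from $f$, a word $W$ from $F\st^{2m}$, and a \emph{schedule} listing the $m$ positions deleted in order. The coefficient of $W$ is $\mu(a)-\mathbf 1[W_{k+1}=a]$. Since $gx$ is rigid, only schedules that remove its letters from right to left need be considered. Their number is bounded independently of $g$. Those that leave part of $x$ produce words beginning with $ga$, so together they contribute $O(\mu(ga))$.

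Now fix $W$ and a schedule that removes all of $x$. It makes exactly $k$ other deletions. Call the first surviving letter of $W$ the \emph{front}. All intermediate words are walks if and only if, at every stage,
\begin{enumerate}
\item the surviving part of $W$ is a walk, and
\item the last surviving letter of $gx$ is adjacent to the front.
\end{enumerate}
Say that a piece is \emph{exposed} while it contains the last surviving letter of $gx$. The sum over $x$ factorizes over the pieces. Let $\chi(z)$ be the indicator that (ii) holds throughout the exposure of a given piece when that piece carries the word $z$. The factor is $\chi(u)$ for a piece $f_0$, and $\chi((ab)^{L/2})-\chi(u)$ for a piece $f_1$. If the front stays equal to $v$ throughout the exposure, then the factor of a piece $f_i$ is $\mathbf 1[v\in S_i]$.

The front changes at most $k$ times, so each zone contains a piece during whose exposure it does not change. For the contribution to be nonzero, the front must therefore visit $S_{\epsilon_1},\dots,S_{\epsilon_{k+1}}$ in turn. This uses all $k$ spare deletions. It forces $W_j\in S_{\epsilon_j}$ for $1\le j\le k+1$, and the final word is $gW_{k+1}W_{k+2}\cdots$. Every front then lies in $S$, so $\chi((ab)^{L/2})=1$ and every factor is nonnegative. Also $W_{k+1}\ne a$, so the coefficient of $W$ is $\mu(a)$. Thus every schedule that removes all of $x$ contributes a nonnegative amount.

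Consider the particular schedule that, for each $j\le k$, deletes $W_j$ when only the initial letter $a$ of the $j$th zone survives in that zone. If $W_j\in S_{\epsilon_j}$ for all $j\le k+1$, then all its factors equal $1$. Moreover $W_1\cdots W_{k+1}$ is a walk, by the first paragraph. Both $S_0$ and $S_1$ are nonempty, so we may fix such $W_1,\dots,W_k$ and sum over the remaining letters. This schedule therefore contributes at least $\mu(a)\mu(gS_\epsilon)$. By \eqref{eq:zones} we get $\mu(gS_\epsilon)=O(\mu(ga))$, and adding the cases $\epsilon=0,1$ proves \eqref{eq:claim}.

The claim also holds with $a$ and $b$ exchanged, and in mirror image. Apply Proposition~\ref{prop:balance} to an alternating word $x$ of large length $n$. Its interior letters cannot be deleted, and deleting a given star contributes at most $|V|\mu(x)$. Hence
\[
\lambda n\,\mu(x)\le2K|V|\,\mu(x)+\mu(S\hat x_1)+\mu(\hat x_nS)\le(2K|V|+2C)\,\mu(x).
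\]
Since $\mu(x)>0$, this fails for large $n$.
\end{proof}

\begin{prop}\label{prop:structure}
The graph $H$ is complete multipartite with $q\ge3$ parts.
\end{prop}

\begin{proof}
For an edge $ab$ of $H$, let $\mathcal L(b,a)$ be the component containing $a$ of the link of $b$. If $d\in\mathcal L(b,a)$ is not adjacent to $a$, then $abd$ is smooth and rigid. By Lemma~\ref{lem:S1}, $d$ is adjacent to all common neighbors of $a$ and $b$. This holds for every edge of $H$, so non-adjacent vertices of $\mathcal L(b,a)$ have the same neighbors there. Thus $\mathcal L(b,a)$ is complete multipartite, and it contains an edge.

Fix a vertex $a$ and one such component $\mathcal L$ of its link, with parts $V_2,\dots,V_q$. For $b\in\mathcal L$, let $V_1(b)$ be the part of $\mathcal L(b,a)$ containing $a$. The rest of $\mathcal L(b,a)$ consists of the neighbors of $b$ in $\mathcal L$. If $c$ is such a neighbor, then each vertex of $V_1(b)$ is adjacent to $b$ and $c$ but not to $a$, and so belongs to $V_1(c)$. Since $\mathcal L$ is connected, $V_1(b)=V_1$ does not depend on $b$.

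Therefore $V_1\cup\dots\cup V_q$ induces a complete multipartite graph. Each of its edges has the form $bv$ with $b\in\mathcal L$ and $v\in\mathcal L(b,a)$. Any triangle on this edge has its third vertex in $\mathcal L(b,a)$. So this graph is a whole triangle component, namely $H$.
\end{proof}

\subsection{Equality of the parts}\label{sub:equal}
Let $V_1,\dots,V_q$ be the parts of $H$, and put $p_i=|V_i|$. We deform the null combination $\st^{n+1}-\st^n$ through a one-parameter family. The normalizing factor of this family turns out to be both a rational function and the solution of an explicit differential equation.

\begin{lemma}\label{lem:equal}
We have $p_1=\dots=p_q$.
\end{lemma}

\begin{proof}
Let $\theta$ be the formal power series in $\xi$ determined by
\begin{equation}\label{eq:ode}
2\theta'=\theta\sum_{i=1}^q\frac{p_i}{1+p_i\xi}-\lambda,\qquad\theta(0)=1.
\end{equation}
Define
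\[
\phi_i=\frac{\theta}{1+p_i\xi},\qquad\Phi=\sum_{i=1}^q\phi_iV_i,\qquad F_n=\Phi^{n+1}-\Phi^n.
\]
We claim that, for all $n\ge k$, every coefficient of $F_n$ as a series in $\xi$ is null. For the constant coefficient this is $k$-dependence.

For $v\in V_i$ put $\psi(v)=p_i\phi_i=\theta'-\theta\phi_i'/\phi_i$. By \eqref{eq:ode}, $\sum_ip_i\phi_i=2\theta'+\lambda$. The common neighbors of an edge $vv'$ therefore have total weight $2\theta'+\lambda-\psi(v)-\psi(v')$ in $\Phi$. Let $a\in V_i$, $b\in V_j$ and $n\ge2$. The coefficient of a walk $azb$ in $\partial(a\Phi^nb)$ is the coefficient of $z$ in $\Phi^{n-1}$ multiplied by
\[
n(2\theta'+\lambda)-\psi(a)-\psi(b)-2\sum_{l=1}^{n-1}\psi(z_l).
\]
With $c=2\theta'-\psi(a)-\psi(b)$, this says that
\[
\partial(a\Phi^nb)=a\bigl[(\lambda n+c)\Phi^{n-1}+2\theta\,(\Phi^{n-1})'\bigr]b.
\]
Let $\alpha a$ and $b\beta$ be edges of $H$. Including the terms that delete $a$ or $b$, we obtain
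\begin{align*}
\D(\alpha aF_nb\beta)={}&\alpha a\bigl[2\theta F_{n-1}'+(\lambda n+c)F_{n-1}-\lambda(n+3)F_n\bigr]b\beta\\
&+\alpha\bigl(F_n-\phi_iV_iF_{n-1}\bigr)b\beta+\alpha a\bigl(F_n-\phi_jF_{n-1}V_j\bigr)\beta.
\end{align*}
Suppose that $F_n$ is null modulo $\xi^m$ for all $n\ge k$, and take $n\ge k+1$. By Lemma~\ref{lem:null}, the left side is null modulo $\xi^m$. So is each term on the right that contains $F_n$ or $F_{n-1}$ undifferentiated. Hence $\alpha aF_{n-1}'b\beta$ is null modulo $\xi^m$. Since the two edges were arbitrary, the same is true of $F_{n-1}'$. Thus $F_{n-1}$ is null modulo $\xi^{m+1}$, and the claim follows by induction.

In particular $\mu(\Phi^{k+1})=\mu(\Phi^k)$. Writing $p(v)$ for the size of the part containing $v$, this means that
\[
\theta=\frac{\Psi_k}{\Psi_{k+1}},\qquad\text{where }\Psi_n(\xi)=\E\prod_{l=1}^n\frac1{1+p(X_l)\xi}.
\]
So $\theta$ is a rational function, asymptotic to a positive multiple of $\xi$ at infinity. By \eqref{eq:ode}, its poles can only be at the points $-1/p_i$. Let $e$ be the order of vanishing of $\theta$ at such a point, and let $h\ge1$ be the number of parts of size $p_i$. If $e\le0$, then comparing the terms of order $e-1$ in \eqref{eq:ode} gives $2e=h$, which is absurd. Thus $\theta$ is a polynomial of degree one that vanishes at every $-1/p_i$.
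\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sufficiency follows from Lemma~\ref{lem:multipartite}. Conversely, let $X$ be a $k$-dependent local limit.

If $G$ has no triangle, then $B(x)=2^{n-1}$ for every walk of length $n$, so $P_n$ is uniform on walks. A local limit is then a measure of maximal entropy for the shift of bi-infinite walks, by the standard proof of the variational principle \cite[Chapter 8]{Walters}. Being ergodic, $X$ is a Markov chain by Parry's theorem \cite{Parry}. This contradicts Schramm's result that no finitely dependent coloring is a function of a finite Markov chain \cite[Proposition 3]{HL}.

So $G$ contains a triangle. By Lemma~\ref{lem:support}, Proposition~\ref{prop:structure} and Lemma~\ref{lem:equal}, $X$ lives on a triangle component $H=K_{r,\dots,r}$ with $q\ge3$ parts. On the edges of $H$, the function $\tau$ is constant and hence equal to $\lambda$. Proposition~\ref{prop:balance} therefore reduces to
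\begin{equation}\label{eq:simple}
\mu\bigl(\partial(\st x\st)\bigr)=\lambda n\,\mu(x),\qquad x\in V^n.
\end{equation}
The insertion process of $H$ also satisfies \eqref{eq:simple}. To see this, let $d$ be the degree of $H$, sum \eqref{eq:rec} for $H$ over the words in $\st x\st$, and use property (C) together with $Z_{n+2}/Z_{n+1}=2d+\lambda n$.

We check that \eqref{eq:simple} has only one solution among stationary laws on walks in $H$. Let $T_1$ be the Markov operator that replaces the first letter of a walk by a uniform common neighbor of its first two letters. Let $T_2$ be the mirror image of $T_1$. Deleting $x_1$ or $x_n$ in \eqref{eq:simple} contributes $\lambda(T_1\mu+T_2\mu)(x)$, and the other terms involve only probabilities of words of length $n-1$. For $n=2$, the equation says that the law of $X_0X_1$ is invariant under $(T_1+T_2)/2$. This chain is irreducible on the oriented edges of $H$, so that law is determined. If $n\ge3$ and two solutions agree in length $n-1$, then their difference $\nu$ in length $n$ satisfies $n\nu=T_1\nu+T_2\nu$. Hence $n\|\nu\|_1\le2\|\nu\|_1$, and $\nu=0$.

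Thus $X$ is the insertion process of $H$. By Lemma~\ref{lem:multipartite}, either $q=3$ and $k\ge2$, or $q=4$ and $k\ge1$.
\end{proof}

\section{Weighted digraphs with property (EC)}\label{sec:digraphs}

In this section $t>0$ is arbitrary. Until the proof of Theorem~\ref{thm:weighted}, we assume that $G$ is strongly connected, contains a directed triangle and has property (EC). Let $\mu$ be the law of its insertion process. We first upgrade (EC) to (C), and then recover the weights from the conditional laws of the next letter. Reversing all edges and replacing $t$ by $1/t$ reflects the process, so each statement below has a mirror image.

\subsection{From (EC) to (C)}
Write $d(a)=\sum_vw(a,v)$.

\begin{lemma}\label{lem:C}
The digraph $G$ has property (C). Moreover, there is a constant $\delta$ such that, for every word $y$ ending with $b$ and every vertex $a$,
\begin{equation}\label{eq:R}
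(d(a)-\delta)\,\mu(ya)=t\,w(b,a)\sum_v\bigl(1-w(a,v)\bigr)\mu(yv).
\end{equation}
\end{lemma}

\begin{proof}
For $|x|=n\ge2$, put $T\mu(x)=\sum_it^{n-i}\omega_i(x)\mu(\hat x_i)$. By \eqref{eq:rec}, for large $n$ there is a constant $c_n$ with $T\mu=c_n\mu$ on $V^n$. If $x=ya$ and $y$ ends with $b$, then direct expansion gives
\[
\sum_vT\mu(xv)-t\,T\mu(x)=E(x):=d(a)\mu(x)-t\,w(b,a)\sum_v\bigl(1-w(a,v)\bigr)\mu(yv).
\]
Hence $E$ is a multiple of $\mu$ on $V^n$ for large $n$. Since $\sum_uE(ux)=E(x)$, we have $E=\delta\mu$ in all lengths $n\ge2$, with a single constant $\delta$. This is \eqref{eq:R}. By downward induction, the last display also shows that $T\mu$ is a multiple of $\mu$ on $V^n$ for every $n\ge2$.

For a function $\psi$ on $V$, define $B^\psi$ like $B$, but with an extra factor $\psi(v)$, where $v$ is the first letter to arrive. It satisfies \eqref{eq:rec} for $n\ge2$. Let $\pi$ be the one-letter marginal of $\mu$. By the previous paragraph, $B^\pi$ is a multiple of $\mu$ in every length. It therefore equals $cB$ in some large length, for a constant $c$, and hence in all greater lengths. With $\psi=\pi-c$, we have
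\begin{equation}\label{eq:vanish}
B^\psi(x)=0\qquad\text{for all sufficiently long }x.
\end{equation}
If $\psi\equiv0$, then $\mu=P_n$ in every length, which is property (C). Suppose instead that $\psi\not\equiv0$.

First, $\psi$ cannot vanish identically on a closed walk. Otherwise there would be long walks on which $\psi$ is nonzero only at the last letter, and these violate \eqref{eq:vanish}. It follows that there are no loops, since $B^\psi(a^n)=\psi(a)B(a^n)$.

Call an edge $a\to b$ \emph{bad} if $\psi(a)+\psi(b)\ne0$. Call a closed walk $(c_i)_{i\in\Z/\ell}$ \emph{rigid} if $w(c_{i-1},c_{i+1})=0$ for all $i$. A shortest closed walk is rigid. Given a rigid closed walk, let $y_{n,i}=c_{i-n+1}\cdots c_i$ and $A_n(i)=B^\psi(y_{n,i})/w(y_{n,i})$. By \eqref{eq:rec},
\[
A_{n+1}(i)=t^nA_n(i)+A_n(i-1).
\]
The cyclic shift is diagonalizable with eigenvalues of modulus one. Since $A_1\ne0$ and $A_n=0$ eventually, we must have $t=1$ and $A_2=0$. Thus \emph{a rigid closed walk has no bad edge}.

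Now fix a vertex $v$, and put $a_n(i)=B^\psi(y_{n,i}v)/w(y_{n,i})$. Since $A_n=0$ for $n\ge2$, the recursion \eqref{eq:rec} gives $a_{n+1}=(1+M)a_n$, where $(Ma)(i)=w(c_i,v)a(i-1)$. As $M^\ell$ is scalar, $M$ is nilpotent or diagonalizable. So \eqref{eq:vanish} forces $(1+M)a_1=0$. In particular, $a_1(i)\ne0$ implies $a_1(i-1)\ne0$. But $a_1(i)=w(c_i,v)(\psi(c_i)+\psi(v))$. Thus \emph{if some $c_i\to v$ is a bad edge, then every $c_j\to v$ is a bad edge}. By reflection, the same holds for edges $v\to c_j$.

If no edge were bad, then $\psi$ would vanish on a directed triangle, and hence everywhere. So we may choose a shortest closed walk containing a bad edge. It is not rigid, so it has consecutive vertices $c,v,c'$ with $c\to c'$. Deleting $v$ leaves a shorter closed walk $\Gamma$, which has no bad edge. Then $\psi$ is nonzero and alternates along $\Gamma$. A shortcut $c_{i-1}\to c_{i+1}$ in $\Gamma$ would therefore be a bad edge on a still shorter closed walk, so $\Gamma$ is rigid.

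One of $c\to v$ and $v\to c'$ is bad. In the first case, $c'\to v$ is a bad edge by the preceding paragraphs. In the second case, $v\to c$ is a bad edge. Either way, we have a closed walk of length two with a bad edge. It is rigid because there are no loops, which is a contradiction.
\end{proof}

\subsection{Minimal supports}
By property (C), the one-letter marginal is uniform and $\mu(ab)$ is proportional to $w(a,b)$. So all row and column sums of $w$ equal one number $d$. Put $\kappa=(d-\delta)/t$.

We regard $w_a=w(a,\cdot)$ as a vector, multiply vectors pointwise, and write $\tot\beta=\sum_v\beta(v)$. Let $\mathcal U_b$ be the span of the vectors $(B(yv))_{v\in V}$, over all words $y$ ending with $b$. These vectors are supported on the out-neighbors of $b$.

\begin{lemma}\label{lem:spaces}
We have $w_b\in\mathcal U_b$. If $\beta\in\mathcal U_b$ and $b\to a$, then $w_a\beta\in\mathcal U_a$ and
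\begin{equation}\label{eq:mass}
\tot{w_a\beta}=\tot\beta-\kappa\,\frac{\beta(a)}{w(b,a)}.
\end{equation}
Furthermore, every edge $b\to a$ satisfies
\begin{equation}\label{eq:common}
\sum_vw(b,v)w(a,v)=\sum_uw(u,b)w(u,a)=d-\kappa>0.
\end{equation}
\end{lemma}

\begin{proof}
The first claim holds because $B(bv)=(1+t)w(b,v)$. Expand $B(yav)$ by \eqref{eq:rec}, as a vector in $v$. Deleting a letter of $y$, or deleting $v$, gives a vector in $\mathcal U_a$. So the remaining term $t\,w(b,a)w(a,v)B(yv)$ lies in $\mathcal U_a$ too. Equation \eqref{eq:mass} is a restatement of \eqref{eq:R}.

Taking $\beta=w_b$ shows that the first sum in \eqref{eq:common} equals $d-\kappa$. By reflection, the second sum is also the same for all edges. Multiplying either sum by $w(b,a)$ and adding over all edges gives the total weight of the directed triangles. So the two constants are equal and positive.
\end{proof}

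An {\bf atom} is an inclusion-minimal set among the supports of the nonzero nonnegative vectors in $\bigcup_b\mathcal U_b$. For an atom $S$, let $D=D(S)$ be the set of $b$ for which $\mathcal U_b$ contains a nonnegative vector $\phi_b$ with support $S$ and $\tot{\phi_b}=1$. This vector is unique, since otherwise a suitable difference would be nonnegative with smaller nonempty support. Note that $b\to s$ for all $b\in D$ and $s\in S$.

Let $b\in D$ and $b\to a$, and put $m_{ba}=1-\kappa\phi_b(a)/w(b,a)$. By Lemma~\ref{lem:spaces} and minimality,
\begin{equation}\label{eq:step}
\begin{gathered}
\text{either } m_{ba}=0\text{ and }w_a=0\text{ on }S,\\
\text{or } m_{ba}>0,\quad a\in D\quad\text{and}\quad w_a\phi_b=m_{ba}\phi_a.
\end{gathered}
\end{equation}
If $a\notin S$, then $m_{ba}=1$. Hence all out-neighbors of $D$ lie in $D\cup S$.

\begin{lemma}\label{lem:constant}
If some atom $S$ meets $D(S)$, then $w$ is constant.
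\end{lemma}

\begin{proof}
Let $o\in S\cap D$. By \eqref{eq:step} for the loop at $o$, the vector $w_o$ equals a constant $\zeta>0$ on $S$. Then \eqref{eq:step} for the edge $b\to o$ gives $\phi_b=\phi_o=:\phi$ and $m_{bo}=\zeta$ for all $b\in D$.

Suppose that $\kappa\ne0$. The equation $m_{bo}=\zeta$ shows that $\zeta\ne1$, and that $w(b,o)$ is the same for all $b\in D$, so it equals $\zeta$. An out-neighbor $a\notin S$ of $D$ would have $a\in D$ and $w(a,o)=1$ by \eqref{eq:step}, which is impossible. So $w_b$ is supported on $S$, and $w_b=d\phi$, for each $b\in D$. Taking $b=o$ shows that $\phi$ is uniform. Hence $m_{os}=m_{oo}>0$ for all $s\in S$, which gives $S\subseteq D$. No edge leaves $S$, so $S=V$ and $w\equiv\zeta$.

Suppose that $\kappa=0$. Then every $m_{ba}$ equals $1$, so $D=V$. By \eqref{eq:step}, $w=1$ on $V\times S$, and a column sum gives $d=|V|$. By \eqref{eq:mass} we have $\tot{w_o^2}=\tot{w_o}=|V|$, so $\tot{(w_o-1)^2}=0$ and $w_o\equiv1$. For any $b$, applying \eqref{eq:mass} along $b\to o\to b$ gives $\tot{w_b^2}=\tot{w_bw_ow_b}=|V|$. Thus $w_b\equiv1$ as well.
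\end{proof}

\begin{lemma}\label{lem:atom}
If an atom $S$ is disjoint from $D(S)$, then $w(b,s)=\mathbf 1[b\notin S]$ for all $b\in V$ and $s\in S$. Moreover $\mathbf 1_S\in\mathcal U_b$ for all $b\notin S$.
\end{lemma}

\begin{proof}
Let $b\in D$ and $s\in S$. By \eqref{eq:step}, $w_s$ vanishes on $S$ and $w(b,s)=\kappa\phi_b(s)$. So $w_b$ has total weight $\kappa<d$ on $S$, and $b$ has an out-neighbor $a\notin S$. Then $a\in D$, and on $S$ we have $w_a\phi_b=\phi_a=w_a/\kappa$. Therefore $\phi_b=\mathbf 1_S/\kappa$, $|S|=\kappa$, and $w=1$ on $D\times S$. It remains to show that $V=D\cup S$.

Each vertex of $D$ sends weight $d-\kappa$ into $D$. By \eqref{eq:common}, for $b\in D$ and $s\in S$,
\[
\sum_{u\in D}w(u,b)\le\sum_{u\in V}w(u,b)w(u,s)=d-\kappa.
\]
Summing over $b\in D$ shows that equality always holds. Consequently, for $s\in S$,
\[
(d-\kappa)\sum_{v\in D}w(s,v)=\sum_{b\in D}\sum_{v\in D}w(b,v)w(s,v)=\sum_{b\in D}\tot{w_bw_s}=(d-\kappa)|D|.
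\]
So each vertex of $S$ sends weight $|D|$ into $D$. The total weight from $D\cup S$ into $D$ is thus $(d-\kappa)|D|+\kappa|D|=d|D|$, which is all the weight that $D$ receives. Hence no edge enters $D$ from outside $D\cup S$.

Suppose that $u\notin D\cup S$ and $u\to s\in S$. Choose $v\in D$ with $s\to v$. Since $w(u,v)=0$, Lemma~\ref{lem:spaces} gives $\tot{w_vw_sw_u}=\tot{w_sw_u}>0$. But $w_v$ is supported on $D\cup S$, while $w_u$ vanishes on $D$ and $w_s$ vanishes on $S$. This is a contradiction. So no edge enters $D\cup S$ from outside, and $V=D\cup S$ by strong connectivity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:consistent}]
If $w$ is constant, then every $P_n$ is uniform. Together with Lemma~\ref{lem:multipartite}, this shows that (iii) implies (ii). Clearly (ii) implies (i).

Assume (i), and suppose that $w$ is not constant. By Lemma~\ref{lem:constant}, every atom satisfies the conclusion of Lemma~\ref{lem:atom}. An atom is then determined by any one of its elements, so distinct atoms are disjoint. For each vertex $b$, the vector
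\[
w_b-\sum_{\text{atoms }S\not\ni b}\mathbf 1_S
\]
lies in $\mathcal U_b$, is nonnegative, and vanishes on every atom. It must therefore be zero. Every vertex has an in-neighbor, so the atoms cover $V$. They all have size $\kappa$, so $G$ is the unweighted graph $K_{\kappa,\dots,\kappa}$. It has at least three parts because it contains a triangle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
The initial reductions are those of \cite[\S2.2]{Levy}. All sufficiently long walks lie in $G_0$, so $G_0$ has property (EC) and the same insertion process as $G$. Sufficiency now follows from Lemma~\ref{lem:multipartite}, the constant case being immediate.

Suppose that the process is $k$-dependent. Each vertex of $G_0$ has positive probability, so independence at large distances makes $G_0$ strongly connected. Let $A$ be its weight matrix. If $G_0$ had no directed triangle, then \eqref{eq:rec} would give $B(x)=w(x)\prod_{j=1}^{n-1}(1+t^j)$ for words of length $n$ in $G_0$. The joint law of $X_0$ and $X_n$ would then be proportional to $A^n$ for large $n$, so $A^n$ would have rank one. Thus $A$ would have exactly one nonzero eigenvalue, counted with multiplicity. But its trace would be zero, since a loop is a directed triangle.

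Hence $G_0$ contains a directed triangle, and the result follows from Theorem~\ref{thm:consistent} and Lemma~\ref{lem:multipartite}.
\end{proof}

\end{document}
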